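# Multi-mode systems with discrete costs: exact complexity and an approximation scheme in every fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mousa, Schewe and Wojtczak showed that time-bounded optimal control of multi-mode systems with discrete costs can be solved in NEXPTIME and approximated in PSPACE. They also showed that the one-dimensional problem is NP-complete and has an FPTAS. We determine the complexity in every other fixed dimension. Already with two variables, the exact problem is NEXPTIME-complete, and approximation with the precision given in binary is PSPACE-complete. Nevertheless, in every fixed dimension an ε-safe schedule of cost at most (1+ε) times the optimum can be computed in time polynomial in the input size and 1/ε.

## 1. Introduction

### The problem

An instance consists of a box $S\subset\mathbb R^N$ with sides of positive length, a start point $v_0\in S$, a horizon $T>0$, and finitely many *modes*. A mode $m$ has a slope $A(m)\in\mathbb Q^N$, a discrete cost $d(m)\ge0$ and a cost rate $c(m)\ge0$. All data are rational and written in binary. We write $n$ for the input size.

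An *action* $(m,t)$, with $t\ge0$, moves the state by $tA(m)$ and costs $d(m)+c(m)t$. A *schedule* is a finite sequence of actions of total duration $T$. It is *safe* if the state stays in $S$. For $0<\varepsilon\le1$, it is *ε-safe* if each coordinate leaves its range by at most ε times the length of that range.

Modes with $d(m)=0$ can be interleaved arbitrarily finely for free. Following [3], we therefore also consider *mixed actions*. A mixed action runs several such modes for chosen times, and only its endpoints must be safe. Let OPT be the least cost of a safe schedule with mixed actions allowed; these are the "limit-safe abstract schedules" of [3]. No ordinary safe schedule costs less than OPT, and OPT is the ordinary optimum when all discrete costs are positive.

The *exact problem* asks whether $\mathrm{OPT}\le C$. The *gap problem*, with $C$ and ε in binary, asks us to distinguish $\mathrm{OPT}\le C$ from the case where every ε-safe schedule costs more than $(1+\varepsilon)C$. The tolerances in [3] are absolute rather than relative; our lower bound covers both conventions.

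### Previous results

Alur, Trivedi and Wojtczak [1] introduced the model without discrete costs and gave polynomial-time algorithms. With discrete costs, Mousa, Schewe and Wojtczak [2, 3] proved the following (see also [4]).

- For $N=1$ the exact problem is NP-complete, and there is an FPTAS that returns safe schedules.
- For general $N$ the exact problem is in NEXPTIME, and an ε-safe, ε-optimal schedule can be found in PSPACE.

We know of no later improvement for any $N\ge2$. Later work on the model, such as [5], concerns temporal specifications without switching costs. Hardness results for hybrid automata [6] and bounded counter automata [7] rely on control states, which multi-mode systems lack.

### New results

**Theorem 1.** For every fixed $N\ge2$, the exact problem is NEXPTIME-complete, even if all discrete costs are positive.

By the nondeterministic time hierarchy theorem, the planar problem is thus not in NP. It is unconditionally harder than the one-dimensional problem.

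**Theorem 2.** There is a deterministic algorithm, running in time $(n/\varepsilon)^{O(N)}$, that either correctly reports $\mathrm{OPT}=\infty$ or returns an ε-safe schedule of cost at most $(1+\varepsilon)\mathrm{OPT}$. The schedule has duration exactly $T$ and uses no mixed actions.

Schedules may have to be exponentially long, so the output is a succinct description. Its length and its $i$-th action, for any $i$, are computable within the same time bound.

The next theorem shows that each of the three restrictions in Theorem 2 is necessary.

**Theorem 3.**

- (a) For every fixed $N\ge2$, the gap problem is PSPACE-complete. So $1/\varepsilon$ cannot be replaced by $\log(1/\varepsilon)$ unless P = PSPACE.
- (b) Unless P = NP, "ε-safe" cannot be replaced by "safe", even for $N=2$.
- (c) Unless P = NP, the running time cannot be polynomial in $n$ and $1/\varepsilon$ when $N$ is unbounded.

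| Fixed $N\ge2$ | Previously | Here |
|---|---|---|
| Exact problem | NP-hard, in NEXPTIME | NEXPTIME-complete |
| Approximation, ε in binary | in PSPACE | PSPACE-complete |
| Approximation, $\varepsilon\ge1/\mathrm{poly}(n)$ | in PSPACE | polynomial time |

### The known upper bounds

For completeness we recall the arguments of [3]. Let $d_{\min}$ be the least positive discrete cost, or 1 if there is none. Merge consecutive actions of zero discrete cost into mixed actions. Then

$$\text{a schedule of cost at most } C \text{ has at most } 2C/d_{\min}+1 \text{ actions.}\tag{1}$$

For a fixed sequence of modes, the best durations solve a linear program. Hence OPT is attained when it is finite, and the exact problem is in NEXPTIME.

For the gap problem, guess exponentially many actions one at a time, with durations that are multiples of a sufficiently small $2^{-\mathrm{poly}}$. Accept if the sequence is $(\varepsilon/10)$-safe, costs at most $C$, and lasts between $(1-\varepsilon/10)T$ and $T$. If $\mathrm{OPT}\le C$, rounding down an optimal schedule gives such a sequence. Conversely, stretch such a sequence to duration $T$ and finely interleave its mixed actions. The result is an ε-safe schedule of cost at most $(1+\varepsilon)C$. So the gap problem is in PSPACE.

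Lower bounds for $N=2$ extend to larger $N$ by adding constant coordinates. Further notation is local to each section.

## 2. NEXPTIME-hardness in the plane

The costs will force the trajectory to bounce between the sides of a square. Its total duration is then the value of a Laurent polynomial at numbers that behave like indeterminates. The single equation "duration $=T$" thereby becomes exponentially many equations, which verify a computation. Encoding a computation as a vanishing sum of shifted tiles is an idea of Lohrey and Steinberg [8].

### 2.1 The source problem

A word $(a_0,b_0)\cdots(a_{z-1},b_{z-1})$ over $\Sigma\times(\Sigma\cup\{\bot\})$ is *$L$-consistent*, for $L\in\mathbb Z$, if $b_r\ne\bot$ implies $0\le r+L<z$ and $a_{r+L}=b_r$.

**Lemma 4.** Fix a language in NEXPTIME. From an input $x$ one can compute in polynomial time a nondeterministic finite automaton and an even number $K\ge2$, in binary, with these properties.

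1. If $x$ is in the language, the automaton accepts an $L$-consistent word of length at most $K$, for some even $L$ with $2\le L\le K$.
2. Otherwise it accepts no $L$-consistent word, for any $L\in\mathbb Z$.

*Proof.* Take a nondeterministic one-tape exponential-time machine for the language, in which accepting configurations loop. Write configurations as words, padded with any number of blanks. The automaton accepts the words whose two tracks have the form

$$\begin{matrix}\#I_0&\&I_1&\#I_2&\cdots&\#I_t&\#u\\ \&I_0'&\#I_1'&\#I_2'&\cdots&\#I_t'&\bot\cdots\bot\end{matrix}\qquad(t\ge1).$$

Here $I_0$ is an initial configuration for $x$, each $I_i'$ is a successor of $I_i$ of the same length, $I_t'$ is accepting, and $u$ contains neither marker. An automaton of polynomial size checks these conditions.

For (1), pad an accepting computation to a common odd length $L-1$ and take $u=I_t'$.

For (2), suppose an accepted word is $L$-consistent. The marker $\&$ occurs only once on the top track, so $L=|I_0|+1$. Hence $I_i'=I_{i+1}$ for all $i<t$, and the machine accepts $x$. ∎

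We may assume that the automaton has one initial state $p_0$ and one final state $f\neq p_0$, and that no transition leaves $f$.

### 2.2 Numbers that behave like indeterminates

Introduce an indeterminate $[a]$ for each symbol $a\in\Sigma$ and each non-final state $a$. Call these *brackets*, and let $R$ be their number. Put $[\bot]=[f]=0$. Let $X$ and $\Gamma$ be two further indeterminates.

A *polynomial* will mean an integer combination of monomials $X^r\Gamma^i$ and $X^r\Gamma^i[a]$, with $r\in\mathbb Z$ and $0\le i\le2$. Its *weight* is the sum of the absolute values of its coefficients. Set

$$k^*=3K+1,\quad B=3k^*,\quad Y=100B^2,\quad q=Y^{3R+3},\quad \beta=1+1/q,\quad \gamma=Y^{-R-1}.$$

The *value* $\overline P$ of a polynomial $P$ is obtained by substituting $-\beta$ for $X$, $\gamma$ for $\Gamma$, and $Y^{-1},\dots,Y^{-R}$ for the brackets.

**Lemma 5.** If $P$ has weight less than $Y$ and $\overline P=0$, then $P=0$.

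*Proof.* Substitute for everything except $X$, and multiply by $Y^{3R+2}$. The monomials $\Gamma^i$ and $\Gamma^i[a]$ become distinct powers among $1,Y,\dots,Y^{3R+2}$. We obtain a Laurent polynomial in $X$ that vanishes at $-(q+1)/q$ and has integer coefficients of absolute value less than $q$.

If it were nonzero, the rational root theorem would make its leading coefficient divisible by $q$. So all its coefficients vanish. Each of them is a combination of distinct powers of $Y$, whose multipliers are coefficients of $P$. These multipliers have absolute value less than $Y$, so they vanish too. ∎

### 2.3 The system

The *digits* are the following polynomials:

- $0$;
- $[a]$, for each $a\in\Sigma$;
- $X[p']-[p]-[a]-\Gamma[b]$, for each transition from $p$ to $p'$ reading $(a,b)$.

Each digit $j$ has weight at most 4, and $|\overline j|\le5/Y$.

The box is $[0,4]^2$ and $v_0=(0,\,4-3\beta)$. There are two kinds of modes.

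*Strokes.* For each digit $j$ and sign $e'\in\{\pm1\}$, put $s=3\beta^{e'}-1+\overline j\in[1.9,2.1]$ and $\tau=6-s$. Add two modes with slopes $(4,s)/\tau$ and $(s,4)/\tau$. Both have discrete cost 4 and cost rate $2-5/\tau>0$.

*Returns.* There are two *ordinary* returns, with slopes $-(\beta,1)/(1+\beta)$ and $-(1,\beta)/(1+\beta)$. There is one *special* return, with slope $-(\beta,1)/(1+\beta-\gamma)$. All three have discrete cost 1 and cost rate 2.

Finally, set

$$T=10k^*-3-3\beta-3\gamma+\overline{[p_0]},\qquad C=2T-1.$$

The instance is computable in polynomial time.

A safe stroke of duration $\ell\tau$ has $\ell\le1$; it is *full* if $\ell=1$. A safe sequence of actions is *tight* if it alternates between full strokes and returns, beginning and ending with a stroke.

**Lemma 6.** A safe schedule costs at most $C$ if and only if it is tight. In that case it has at most $B$ strokes.

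*Proof.* Suppose the schedule has $k$ strokes, $k'$ returns and $r$ pairs of adjacent strokes. Let $\Delta$ be the sum of $1-\ell$ over its strokes.

Two adjacent strokes raise the coordinate sum by at least $5.9(\ell+\ell')$ and by at most 8. Thus $(1-\ell)+(1-\ell')\ge1/2$. Each stroke is in at most two such pairs, so $r\le4\Delta$. Also $k'\ge k-1-r$.

A stroke of duration $t$ costs $2t-1+5(1-\ell)$, and a return costs $2t+1$. The total cost is therefore

$$2T+5\Delta+k'-k\ \ge\ 2T-1+\Delta .$$

It is at most $C$ exactly when $\Delta=0$ (hence $r=0$) and $k'=k-1$. This says that the schedule is tight.

Finally, $T<10k^*$ and a full stroke lasts at least $3.9$, so $k\le B$. ∎

### 2.4 The duration of a tight sequence

Consider a tight sequence with $k\le B$ strokes and any total duration. Let stroke $i$ have digit $j_i$, sign $e_i'$ and parameter $s_i$.

Put $e_1=1$. Define $e_{i+1}\in\{\pm1\}$ by writing the direction of the return after stroke $i$ as $-(\beta^{e_{i+1}},1)$ if $i$ is odd, and as $-(1,\beta^{e_{i+1}})$ if $i$ is even. Ordinary returns provide both signs at every position. The special return has sign $+1$ after an odd stroke and $-1$ after an even stroke.

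Define polynomials

$$w_0=0,\qquad w_i=X^{e_i}w_{i-1}+3\,(X^{e_i}-X^{e_i'})+j_i.\tag{2}$$

Then $w_i$ has weight at most $10B$. Since $\beta^B\le2$, we also have $|\overline{w_i}|\le2B(6/q+5/Y)\le0.1$. The numbers $y_i=3+\overline{w_i}$ satisfy

$$y_i=4-\beta^{e_i}y_{i-1}+s_i .$$

We claim that stroke $i$ ends at $(4,y_i)$ if $i$ is odd, and at $(y_i,4)$ if $i$ is even. This holds for $i=1$ by the choice of $v_0$. A full stroke must start on the left or bottom side. The return from $(4,y_i)$ reaches the bottom side at $(4-\beta^{e_{i+1}}y_i,\,0)$, whose first coordinate lies in $(0.8,1.2)$. So the return must end there, and the next stroke has displacement $(s_{i+1},4)$. The even case is symmetric.

The same calculation shows that every choice of $k\le B$ digits and signs, and of $k-1$ return modes, is realised by a tight sequence.

Now we add up the durations. An ordinary return lasts as long as the amount by which it lowers the coordinate sum. If all returns were ordinary, the total duration would be

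$$\sum_i(6-s_i)+\Big[(4-3\beta)+\sum_i(4+s_i)-(4+y_k)\Big]=10k-3-3\beta-\overline{w_k}.$$

A special return saves $\gamma$ times its drop in the second coordinate. After stroke $m$ this drop is $\overline{\chi_m}\,y_m$, where $\chi_m=1$ for odd $m$ and $\chi_m=-X^{-1}$ for even $m$.

Let $Z$ be the set of indices of strokes followed by a special return. Then $T$ minus the total duration is the value of

$$E=10(k^*-k)+[p_0]+w_k+\Gamma\Big(\sum_{m\in Z}\chi_m(3+w_m)-3\Big).$$

This polynomial has weight at most $10B^2+23B+4<Y$. By Lemmas 5 and 6, **$\mathrm{OPT}\le C$ if and only if some tight sequence with $k\le B$ has $E=0$.**

### 2.5 If $E=0$, a consistent word is accepted

Set all brackets to 0 and $X=\pm1$. By (2), every $w_i$ becomes 0. Let $Z$ have $z_1$ odd and $z_2$ even elements. The coefficient of $\Gamma$ then gives $z_1\mp z_2=1$. So $Z=\{m\}$ for a single odd $m$.

Define the *height* of stroke $i$ as $h_i=e_{i+1}+\dots+e_k$, and put

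$$L=h_m,\qquad F=\sum_{i\le m}j_iX^{h_i},\qquad G=\sum_{i>m}j_iX^{h_i}.$$

By (2), the terms of $E$ that contain a bracket give

$$[p_0]+F+G+\Gamma X^{-L}F=0.\tag{3}$$

We compare four kinds of terms.

*Terms $X^r\Gamma[p]$, with $p$ a state.* These arise only from $\Gamma X^{-L}F$, so $F$ has no state terms. Suppose some stroke $i\le m$ had a transition digit, and take one of least height. Its nonzero term $-X^{h_i}[p]$ could not cancel, because all positive state terms in $F$ have larger exponents. Hence the first $m$ strokes carry no transition digits.

*Terms $X^r[p]$, with $p$ a state.* For $p\ne f$, the number of transition digits at height $r$ leaving $p$ equals the number at height $r-1$ entering $p$, plus 1 if $(p,r)=(p_0,0)$. There are finitely many digits, so we may use induction on $r$. There are no transition digits at negative heights, and there is exactly one at each height $0,1,\dots$ until $f$ is entered. These form an accepting run on a word $(a_0,b_0)\cdots(a_{z-1},b_{z-1})$, and there are no others.

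*Terms $X^r\Gamma[a]$, with $a\in\Sigma$.* These give $F=\sum_r[b_r]X^{r+L}$.

*Terms $X^r[a]$, with $a\in\Sigma$.* These give $F+G'=\sum_r[a_r]X^r$, where $G'$ is the part of $G$ coming from digits of the form $[a]$.

Since $G'$ has nonnegative coefficients, the word is $L$-consistent.

### 2.6 The converse

Take a word and $L$ as in Lemma 4(1), together with an accepting run. Use $k=k^*$ strokes. Choose the returns so that the heights are

$$K,\ K-1,\ \dots,\ 0,\ 1,\ \dots,\ K,\ K-1,\ \dots,\ 0,$$

and take $e_i'=e_i$ for all $i$. The index $m=K-L+1$ is odd, $h_m=L$ and $e_{m+1}=1$. So we may use the special return after stroke $m$ and ordinary returns elsewhere. Then $E$ equals the left side of (3).

The first $m$ strokes visit the heights $K,\dots,L$. Among them, place the digit $[b_r]$ at height $r+L$ whenever $b_r\ne\bot$, and call the position $r+L$ *predicted*.

The remaining strokes visit each height $0,\dots,K-1$ at least twice. For each position $r$ of the word, use one visit to height $r$ for the transition reading $(a_r,b_r)$. If $r$ is not predicted, use another visit for the digit $[a_r]$. All other digits are 0.

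The state terms telescope, and consistency gives $G=-[p_0]-F-\Gamma X^{-L}F$. Thus $E=0$. Together with Lemma 4, this proves Theorem 1. ∎

## 3. The approximation scheme

Rounding each action to a polynomial-size grid does not work, because the errors accumulate over exponentially many actions. Instead we store partial schedules with exact displacements and pay to correct every rounding. We round in a way that makes the corrections cheap.

The method combines geometric rounding with a doubling table, as used for integer programs in [9]. The notion of closeness in Lemma 8 is in the spirit of Thompson's metric on a cone.

### 3.1 Routes and glides

Assume that $1/\varepsilon$ is an integer. Add elapsed time as coordinate $D=N+1$, and rescale $S\times[0,T]$ to $Q=[0,1]^D$. Let $o$ be the start point. All norms are maximum norms, and $Q_\rho=[-\rho,1+\rho]^D$.

Let $\mu$ be the number of modes. Normalise the direction $a_m\in\mathbb Q^D$ of mode $m$ so that $\|a_m\|=1$. An action is now a *move* with displacement $\ell a_m$ and cost $d_m+c_m\ell$, where $d_m=d(m)$ and $c_m\ge0$ is the rescaled rate. We call $\ell$ its length.

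Put $\lambda=\varepsilon/(10\mu)$ and

$$\varphi(x)=\min\Big\{\sum_m(c_m+d_m/\lambda)\,s_m\ :\ s\ge0,\ \sum_m s_ma_m=x\Big\},$$

with $\varphi(x)=\infty$ if there is no such $s$. The function $\varphi$ is subadditive, positively homogeneous, and computable by linear programming.

A *glide* is a straight step with any displacement $x$, at cost $\varphi(x)$. A *route* is a finite sequence of moves and glides. Scaling a route by a factor at most 1 does not increase its cost.

**Lemma 7.** A route of finite cost that stays in $Q_\rho$ can be replaced by a route without glides that has the same start, costs no more, and stays in $Q_{\rho+\mu\lambda}$. The two endpoints are within $\mu\lambda$ of each other.

*Proof.* Fix an optimal vector $s$ for each glide. Traverse the route, keeping an account $\alpha_m$ for each mode, initially 0. During a glide, $\alpha_m$ grows linearly by $s_m$.

Copy every move. Whenever $\alpha_m$ reaches a new multiple of $\lambda$, make a move of mode $m$ and length $\lambda$, breaking ties by the index of $m$.

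The positions of the two routes always differ by $\sum_m r_ma_m$ with $0\le r_m\le\lambda$. In terms of the final accounts, the new moves cost $\sum_m\lfloor\alpha_m/\lambda\rfloor(d_m+c_m\lambda)$. This is at most the total cost of the glides. ∎

### 3.2 A reference route

The algorithm first computes

$$U=\min\{\varphi(x):\ o+x\in Q,\ x_D=1\}.$$

If $U=\infty$, then $\mathrm{OPT}=\infty$. Otherwise let $h\ge0$ be least with $2^h\ge2U/d_{\min}+1$. Then $h$ is polynomial in $n$ and $\log(1/\varepsilon)$. Put

$$\delta=\frac{\varepsilon\lambda}{30(h+1)},\qquad\theta=1-\delta .$$

If $\mathrm{OPT}\ge U$, the single glide of cost $U$ will be good enough. For the analysis until Section 3.5, assume $\mathrm{OPT}<U$.

By (1), some optimal schedule has at most $2^h$ actions. Round every length, including those inside mixed actions, down to a multiple of $\delta/(\mu2^h)$. Replace mixed actions by glides, and pad with zero glides to exactly $2^h$ steps. The resulting *reference route* costs at most OPT, stays in $Q_\delta$, and ends with time coordinate at least $1-\delta$.

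For $0\le j\le h$, cut it into consecutive *$j$-blocks* of $2^j$ steps. Every move has length at most 1, so $\varphi$ of each step's displacement is at most $1/\lambda$ times the step's cost. A block with displacement $x$ and cost $\kappa$ therefore satisfies

$$\|x\|\le2,\qquad\varphi(x)\le\kappa/\lambda.\tag{4}$$

### 3.3 A small set of displacements

**Lemma 8.** Without knowing the reference route, one can compute in time $(n/\varepsilon)^{O(N)}$ a set $G\subset\mathbb Q^D$ with the following property. For every block displacement $x$ there is $g=g(x)\in G$ with

$$\|g-x\|\le\delta,\qquad\varphi(g-\theta x)\le3\delta\,\varphi(x),\qquad\varphi(x-\theta g)\le3\delta\,\varphi(x).$$

*Proof.* Choose an optimal $s$ for $\varphi(x)$ whose support $I$ indexes linearly independent vectors $a_m$. The coordinates of $x$ are bounded and have a known common denominator of polynomial bit length. By Cramer's rule, $s_m\in[2^{-b},2^b]$ for all $m\in I$, where $b$ is computable and polynomial in $n$ and $\log(1/\varepsilon)$.

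Enumerate all choices of:

- a set $I$ of modes with linearly independent directions, possibly empty;
- for each $m\in I$, an interval $J_m=[\theta^{r+1},\theta^r]$, with $r\in\mathbb Z$, that meets $[2^{-b},2^b]$;
- a closed cell of the grid of mesh $\delta$ in $[-2,2]^D$.

For each choice, use linear programming to test whether the cell contains a point $\sum_{m\in I}s'_ma_m$ with $s_m'\in J_m$. If so, put one such point in $G$. There are $(\mu+1)^D\,O(b/\delta^2)^D$ choices.

The choice corresponding to $x$ and $s$ yields a point $g$ with $\|g-x\|\le\delta$ and $\theta s_m\le s_m'\le s_m/\theta$. Both $s'_m-\theta s_m$ and $s_m-\theta s'_m$ then lie in $[0,3\delta s_m]$. This gives the two bounds on $\varphi$. ∎

### 3.4 The table

Let $V=Q\cap\delta\mathbb Z^D$. Call a pair $(u,g)\in V\times G$ *admissible* if $u+g\in Q_{4\delta}$. For each admissible pair and each $j\le h$, let $R_j(u,g)$ be a candidate route of least *price*, as defined below. The entry is undefined if no candidate has finite price.

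*Level 0.* One candidate is the single glide $g$. The others consist of a move $\ell a_m$ with $u+\ell a_m\in Q_{4\delta}$, followed by the glide $g-\ell a_m$. The price is the cost. For each $m$, a linear program finds the best $\ell$.

*Level $j+1$.* Take any two entries $R_j(u,g_1)$ and $R_j(u',g_2)$ with $\|u+g_1-u'\|\le5\delta$. Concatenate them, scale the result by $\theta^2$, and append the glide $g-\theta^2(g_1+g_2)$. The price is the sum of the two prices and the cost of this glide.

**Lemma 9.** The route $R_j(u,g)$ has displacement $g$ and costs at most its price. Started at $u$, it stays in $Q_{(4+5j)\delta}$.

*Proof.* Only the last assertion needs an argument. At level 0 it follows from convexity.

At level $j+1$, the second route is started within $5\delta$ of $u'$, so the concatenation stays in $Q_{(9+5j)\delta}$. This set is convex and contains $u$ and $u+g$. So the route remains in it after scaling about $u$ and appending the glide. ∎

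For each vertex $p$ of the reference route, fix $u(p)\in V$ within $2\delta$ of $p$. In particular, let $u(o)=u_0$ be a grid point nearest to $o$.

**Lemma 10.** Suppose a $j$-block starts at $p$, has displacement $x$ and costs $\kappa$. Then $R_j(u(p),g(x))$ is defined and has price at most $(1+6(j+1)\delta/\lambda)\kappa$.

*Proof.* Write $u=u(p)$ and $g=g(x)$. The pair is admissible because $p+x\in Q_\delta$.

Let $j=0$. If the block is a glide, use the glide $g$. If it is a move, use the move $\theta x$ followed by the glide $g-\theta x$; this is allowed because $u+\theta x\in Q_{3\delta}$. In both cases the price is at most $\kappa+3\delta\varphi(x)$, and (4) gives the claim.

Let $j>0$, and let the two halves of the block have displacements $x_1$ and $x_2$. Put $g_i=g(x_i)$ and $u'=u(p+x_1)$. Then $\|u+g_1-u'\|\le5\delta$, so the entries for the two halves form a candidate. Its final glide is

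$$g-\theta^2(g_1+g_2)=(g-\theta x)+\theta(x_1-\theta g_1)+\theta(x_2-\theta g_2).$$

By Lemma 8 and (4), this glide costs at most

$$3\delta\big(\varphi(x)+\varphi(x_1)+\varphi(x_2)\big)\le6\delta\kappa/\lambda .$$

Adding the inductive bounds for the two halves finishes the proof. ∎

### 3.5 Proof of Theorem 2

Consider the single glide of cost $U$ and all entries $R_h(u_0,g)$ with $g_D\ge1-2\delta$. Choose one of least price, counting $U$ as the price of the glide.

The chosen route costs at most $(1+\varepsilon/5)\mathrm{OPT}$. This is immediate if $\mathrm{OPT}\ge U$, and follows from Lemma 10 otherwise. Started at $o$, the route stays in $Q_{5(h+1)\delta}\subseteq Q_{\varepsilon/10}$ by Lemma 9.

Apply Lemma 7. We get a route without glides that stays in $Q_{\varepsilon/5}$ and ends with time coordinate $\tau\ge1-\varepsilon/5$. Multiply all its lengths by $1/\tau\le1+\varepsilon/4$, so that its duration becomes exactly $T$.

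If $\tau\ge1$, the route remains in $Q_{\varepsilon/5}$ by convexity. Otherwise each point moves by at most $(\varepsilon/4)(1+\varepsilon/5)$. In both cases the schedule is ε-safe, and its cost is at most

$$(1+\varepsilon/4)(1+\varepsilon/5)\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.$$

*Running time.* An entry above level 0 is stored as two pointers and one glide. Filling the table takes $O((h+\mu)|V|^2|G|^3)$ linear programs. Prices arise by adding their optimal values over $h$ levels, so all bit lengths are $(n/\varepsilon)^{O(N)}$. The total time is $(n/\varepsilon)^{O(N)}$.

*Access to the schedule.* With each entry, also store its number of moves and its total contribution to each account $\alpha_m$. A prefix of the route produces one action for each of its moves, plus $\sum_m\lfloor\alpha_m/\lambda\rfloor$ further actions. So we can descend through the $h$ levels to the step that produces the $i$-th action. If that step is a glide, the moments at which it produces moves form $\mu$ arithmetic progressions, and binary search finds the required one. ∎

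## 4. The limits of approximation

### 4.1 A bounded counter without control states

Fearnley and Jurdziński [7] pack many counters into one bounded counter and check a game strategy by counting within nested blocks. We use both ideas. Their blocks are enforced by control states, and we replace these by a divisibility argument.

We reduce from the PSPACE-complete problem of deciding a formula

$$\Psi=\exists z_h\,\forall u_h\,\exists z_{h-1}\cdots\forall u_1\,\exists z_0\ \psi ,$$

where $h\ge1$ and $\psi$ is in 3-CNF with $r$ clauses [10].

The *work steps* are a step $U$, one step for each literal, and some slack steps. For a sequence of steps, write $\#x$ for the number of occurrences of $x$, and put $\Lambda=\#U/2$. Consider the following equations. Each equation that mentions a slack step has its own.

- *Level 0.* For each variable $v$: $\#v+\#\bar v=\Lambda$. For each clause $c$: $\sum_{l\in c}\#l=\Lambda+\#\mathrm{slack}$.
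- *Level $i$, for $1\le i\le h$.* First, $\#u_i=\#\bar u_i$. Second, $\alpha=2^i\,\#\mathrm{slack}$ for each of $\alpha=\Lambda$, $\alpha=\#z_i$ and, if $i<h$, $\alpha=\#u_{i+1}$.

After doubling, each equation $E$ reads $\sum_xE(x)\,\#x=0$, with integers $|E(x)|\le2^{h+1}$.

Put $K=2^h(5h+2r+6)$ and $Y=10\cdot2^{h+1}K$. Choose *places* $W$, $W_E$ (one per equation) and $\sigma_0,\dots,\sigma_h$. They are consecutive powers of $Y$, in the order

$$W>(W_E\text{ of level }0)>\sigma_0>(W_E\text{ of level }1)>\sigma_1>\dots>\sigma_h=1 .$$

Let $M=2W$. Each step has an integer *value*:

- a work step $x$ has value $\sum_EE(x)W_E$, plus $W$ if $x=U$;
- for $0\le i\le h$, there are steps $H_i$ and $J_i$, with values $-2W+2\sigma_i$ and $-\sigma_i$;
- there is an idle step, with value 0.

For a sequence of steps, its *digit* at a place is the sum of the coefficients of that place, without carries. The digit at $W_E$ vanishes exactly when the sequence satisfies $E$. For at most $K$ steps, each digit has absolute value at most $Y/10$. Consequently

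$$\text{the places below any place }P\text{ contribute at most }P/5\text{ in absolute value.}\tag{5}$$

Let $\nu_h=1$, and $\nu_i=2^{h-i-1}$ for $i<h$. A *good run* is a sequence of exactly $K$ steps in which each $H_i$ occurs exactly $\nu_i$ times and all partial sums lie in $[0,M]$.

**Lemma 11.** A good run exists if and only if $\Psi$ is true.

*Proof.* Take a good run. For each $i$, cut it after every $H_j$ with $j\ge i$, and discard what follows the last cut. This gives $2^{h-i}$ *$i$-blocks*. For $i\ge1$, each $i$-block is a concatenation of $(i-1)$-blocks.

The partial sum is 0 at the start and lies in $[0,2\sigma_j]$ just after $H_j$. So the sum of an $i$-block has absolute value at most $2\sigma_i$. By (5), all its digits above $\sigma_i$ vanish. Thus it satisfies the equations of level $i$. The digit at $W$ shows that its $\Lambda$ equals its number of $H$-steps, which is its number of 0-blocks.

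It follows that each $i$-block contains a positive multiple of $2^i$ 0-blocks. There are $2^{h-i}$ disjoint $i$-blocks and only $2^h$ 0-blocks. Hence each $i$-block contains exactly $2^i$ of them and, for $i\ge1$, consists of two $(i-1)$-blocks.

In a 0-block we have $\Lambda=1$, so its literals form an assignment satisfying $\psi$. The divisibility equations make $z_i$ and $u_{i+1}$ constant on each $i$-block. The equation $\#u_i=\#\bar u_i$ gives $u_i$ opposite values on the two halves of an $i$-block.

So all variables quantified up to and including $z_i$ are constant on an $i$-block. By induction on $i$, the rest of the formula is true for their values. The case $i=h$ shows that $\Psi$ is true.

Conversely, fix a winning strategy for the existential player. List its $2^h$ plays in lexicographic order of $(u_h,\dots,u_1)$. For $a=1,\dots,2^h$, let $2^i$ be the largest power of two dividing $a$, and perform this round:

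1. $U$;
2. $J_{i'}$, if there was a previous round and it ended with $H_{i'}$;
3. the true literals of play $a$;
4. for each $j\le i$, the slack steps needed for the last $2^j$ rounds, including this one, to satisfy the equations of level $j$;
5. $J_i$, then $U$, then $H_i$.

Item 4 is possible because the plays follow one winning strategy. It uses at most $2r+3h$ steps, so a round has at most $5h+2r+6$ steps. Pad the end with idle steps to reach length $K$. Each $H_i$ occurs $\nu_i$ times.

It remains to check the partial sums. Between the two steps $U$ of a round, the top digit is 1, so by (5) the sum lies in $[0.8W,1.2W]$. After the second $U$, the top digit is 2, the digit at $\sigma_i$ is $-1$, and all digits between them vanish. The sum is then $M-\sigma_i+\eta$ with $|\eta|\le\sigma_i/5$. After $H_i$ it is $\sigma_i+\eta$. All these values lie in $[0,M]$. ∎

### 4.2 Proof of Theorem 3(a)

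Give $H_i$ the *duration* $1+Y^{-i-1}$, and give every other step duration 1. Put

$$T=K+\sum_i\nu_iY^{-i-1}<K+1 .$$

A sequence of total duration $T$ has at most $K<Y$ steps. By uniqueness of base-$Y$ expansions, it has exactly $K$ steps and exactly $\nu_i$ occurrences of each $H_i$.

Take the box $[0,1]\times[0,M]$ and the start point $(0,0)$. For each step of value $s$ and duration $\tau$, add two modes with slopes $(\pm1,s)/\tau$, discrete cost 1 and cost rate $1-1/\tau\ge0$. Put

$$C=T,\qquad\varepsilon=1/(20\,T\,M\,Y^{h+1}).$$

All these numbers have polynomially many bits. If the actions of a schedule have horizontal lengths $\ell_1,\ell_2,\dots$, its cost is $T+\sum_i(1-\ell_i)$.

A good run gives a safe schedule of cost $T$: take all $\ell_i=1$ and alternate the horizontal direction.

Conversely, take an ε-safe schedule of cost at most $(1+\varepsilon)T$. It has at most $2T$ actions, each $\ell_i\le1+2\varepsilon$, and $\sum_i(1-\ell_i)\le\varepsilon T$. Therefore

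$$\sum_i|1-\ell_i|\le\varepsilon T+2\cdot2\varepsilon\cdot2T=9\varepsilon T .$$

Consider the corresponding sequence of steps. Its partial sums are integers within $9\varepsilon TM+\varepsilon M<1$ of $[0,M]$, so they lie in $[0,M]$. Its total duration is within $18\varepsilon T<Y^{-h-1}$ of $T$. Both are multiples of $Y^{-h-1}$, so they are equal. Thus the sequence is a good run.

By Lemma 11, the gap problem is PSPACE-hard. ∎

Here $C$ and both sides of the box are at least 1, and the idle modes always provide a safe schedule. So the hardness also applies to the task solved in [3]: given a feasible instance, find a schedule with absolute error ε in both safety and cost.

### 4.3 Proof of Theorem 3(b) and (c)

We reduce from Exact Cover by 3-Sets [10]. Given three-element subsets $S_i$ of $\{1,\dots,3k\}$, it asks whether $k$ of them partition this set. In both reductions the start point is the origin, all discrete costs are 1 and all cost rates are 0. The cost is thus the number of actions.

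**(b)** Put $s_i=\sum_{e\in S_i}(k+1)^e$ and $M=\sum_{e=1}^{3k}(k+1)^e$. Adding $k$ of the numbers $s_i$, with repetitions allowed, produces no carries in base $k+1$. So their sum is $M$ exactly when the sets form an exact cover.

Use the box $[0,1]\times[0,M]$, the slopes $(\pm1,s_i)/(1+s_i)$, and $T=k+M$. The duration of an action is its horizontal length plus its vertical rise. A safe schedule with at most $k$ actions must therefore have exactly $k$ actions, all of horizontal length 1, with total rise $M$. Conversely, an exact cover gives such a schedule.

Hence $\mathrm{OPT}\le k$ if and only if an exact cover exists. A safe $(1+\frac1{2k})$-approximation decides this.

**(c)** Use the box $[0,1]^{1+3k}$, the slopes $(\pm1,\mathbf 1_{S_i})$, $T=k$ and $\varepsilon=1/(10k)$. An exact cover gives a safe schedule of cost $k$.

Conversely, an ε-safe schedule of cost at most $(1+\varepsilon)k$ has at most $k$ actions, each of duration at most $1+\varepsilon$. So it has exactly $k$ actions, each of duration at least $0.9$. If two of their sets met, some coordinate would reach $1.8>1+\varepsilon$. Hence the sets form an exact cover. ∎

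## 5. Open questions

For fixed $N\ge2$, Theorem 3(b) excludes a fully polynomial scheme with exact safety. We do not know whether exact safety is achievable in polynomial time for each fixed ε. We have also not addressed the limit-average cost over an infinite horizon for $N\ge2$.
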